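\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{rmk*}{Remark}
\newtheorem*{Problem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\numberwithin{equation}{section}

\begin{document}

\title[One $q$-hypergeometric series and Maass cusp forms]{On a single $q$-hypergeometric series giving Maass cusp forms for every real quadratic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krauel, Rolen, and Woodbury attached Maass waveforms of eigenvalue $1/4$ to ten $q$-hypergeometric series. We deform two of them into a series $U(z;q)$, still a one-fold sum, and determine exactly which Maass cusp forms arise from linear combinations of its specializations at roots of unity. Every real quadratic field contributes such a form, and $U$ gives the positive and negative coefficients at all cusps. For the original ten series, we find the negative coefficients, the maximal quantum sets, and the remaining components.
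\end{abstract}

\maketitle

\section{Introduction}

Write $(a)_n=(a;q)_n:=\prod_{j=0}^{n-1}(1-aq^j)$. The coefficients of Ramanujan's series
\[
\sigma(q):=\sum_{n\geq0}\frac{q^{n(n+1)/2}}{(-q)_n}
\]
are governed by the arithmetic of $\Q(\sqrt6)$, by work of Andrews, Dyson, and Hickerson \cite{ADH}, and Cohen \cite{Cohen} recognized them as the positive Fourier coefficients of a Maass cusp form. More series tied to real quadratic fields appeared in \cite{BK,CFLZ,LNR,Lovejoy}, among them
\begin{align*}
f_1&:=\sum_{n\geq0}\frac{q^{n(n+1)/2}}{(-q)_n(1-q^{2n+1})}, &
f_2&:=\sum_{n\geq1}\frac{q^{n(n+1)/2}}{(-q)_{n-1}(1-q^{2n-1})},\\
f_3&:=\sum_{n\geq0}\frac{(q)_{2n}q^n}{(-q)_{2n+1}}, &
f_4&:=\sum_{n\geq0}\frac{(q)_{2n+1}q^{n+1}}{(-q)_{2n+2}},\\
f_5&:=\sum_{n\geq0}\frac{(-1)^n(q)_nq^{n(n+1)/2}}{(q;q^2)_{n+1}}, &
f_6&:=\sum_{n\geq1}\frac{(-1)^n(q^2;q^2)_{n-1}q^n}{(q^n)_n},\\
f_7&:=\sum_{n\geq0}\frac{(-1)^n(q^2;q^2)_{n}q^{n^2+n}}{(-q)_{2n+1}}, &
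f_8&:=\sum_{n\geq1}\frac{(q)_{n-1}q^n}{(-q^n)_n},\\
LL&:=\sum_{n\geq1}\frac{(-1)^n(q)_{n-1}q^{n(n+1)/2}}{(-q)_n}, &
L&:=\sum_{n\geq1}\frac{(q^2;q^2)_{n-1}q^n}{(-q^2;q^2)_n}.
\end{align*}
Using Zwegers' mock Maass theta functions \cite{Zwegers}, Krauel, Rolen, and Woodbury \cite{KRW} proved that each of these ten series gives the positive coefficients of one component of a vector-valued Maass waveform on $\SL_2(\Z)$. This solved a problem of Li, Ngo, and Rhoades \cite{LNR}. They left open the negative coefficients, the maximal quantum sets, and whether the other components are $q$-hypergeometric.

Later extensions use multiple sums. Bringmann, Lovejoy, and Rolen \cite{BLR} obtained infinitely many cusp forms from $k$-fold sums with $k$ unbounded, and Bringmann and Nazaroglu \cite{BN} treated twelve double sums of Lovejoy and Osburn \cite{LO}. A binary indefinite theta series is already a double sum, so much of the interest of $\sigma$ and of the ten series lies in their being \emph{one-fold} sums. The ten waveforms turn out to be Eisenstein series. As far as we know, only finitely many cusp forms, up to twisting and rescaling, have been written with one-fold sums. This suggests the following.

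\begin{Problem}
Which Maass cusp forms come from one-fold $q$-hypergeometric series? Does every real quadratic field supply one?
\end{Problem}

We answer the second question affirmatively with the one series
\[
U(z;q):=\sum_{n\geq0}\frac{(-1)^n(zq;q^2)_n(q/z;q^2)_n}{(q^2;q^4)_{n+1}}\left(z+z^{-1}-2q^{2n+1}\right)q^{2n+1},
\]
and we answer the first question completely for this series. It deforms two of the ten: Lemma \ref{lem:U} and \eqref{eq:LL} give $U(1;q)=-2LL(q)$ and $U(-1;q)=-2L(q)$.

To state the results, let $\tau=x+iy$ with $y>0$, $e(u):=e^{2\pi iu}$, and $q^r:=e(r\tau)$. Set
\[
\UU:=\operatorname{span}_\C\left\{U(\zeta;\xi q^r) : \zeta,\xi\text{ roots of unity},\ r\in\Q_{>0}\right\}.
\]
All Maass waveforms below have weight $0$ and eigenvalue $1/4$, and are invariant under a congruence subgroup. If the nonconstant part of such a form $F$ is
\[
y^{\frac12}\sum_{m\in\Q^\times}A(m)K_0(2\pi|m|y)e(mx),
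\]
we put $F^\pm(q):=\sum_{\pm m>0}A(m)q^m$. A \emph{translate} of $F$ is a function $F(\gamma\tau)$ with $\gamma\in\GL_2^+(\Q)$. The finitely many translates by $\SL_2(\Z)$ are the components of the vector-valued waveform generated by $F$.

Let $\psi$ be a primitive narrow ray class character of a real quadratic field, and let $\psi'$ be its Galois conjugate. Call $\psi$ \emph{even} if it ramifies at both real places or at neither. In that case Maass \cite{Maass} constructed a waveform $F_\psi$ with
\[
A(m)=a_\psi(m):=\sum_{N\mathfrak a=m}\psi(\mathfrak a),\qquad A(-m)=\pm a_\psi(m)\qquad(m\geq1),
\]
the sign being $+$ if $\psi$ is unramified at the real places. It is a cusp form exactly when $\psi\neq\psi'$.

Now let $K:=\Q(\sqrt2)$, $\OO:=\Z[\sqrt2]$, $\lambda:=1+\sqrt2$, and $\eps:=\lambda^2$. Every nonzero ideal of $\OO$ has a totally positive generator, unique up to a power of $\eps$. Evaluating at it, we identify the ray class characters of $K$ of conductor $\mathfrak f$ with the primitive characters $\chi$ of $(\OO/\mathfrak f)^\times$ such that $\chi(\eps)=1$. The even ones are those with $\chi(-1)=1$. Factor $\chi=\prod_p\chi_p$ over the rational primes by the Chinese remainder theorem. We call $\chi$ \emph{admissible} if it is even and
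\begin{equation}\label{eq:adm}
\chi_p(\eps)=\pm1\qquad\text{for every prime }p.
\end{equation}
For instance, every even character whose conductor divides a power of a rational prime is admissible.

\begin{theorem}\label{mainthm}
The following hold.
\begin{enumerate}
\item If $\chi$ is admissible, then every translate $G$ of $F_\chi$ has $G^+(q)\in\UU$ and $G^-(q^{-1})\in\UU$.
\item If $\chi$ is an even character of $K$ which is not admissible, then $F_\chi^+\notin\UU$.
\item A Maass cusp form $F$ has $F^+\in\UU$ if and only if it is a linear combination of forms $F_\chi(r\tau)$ with $\chi$ admissible and $r\in\Q_{>0}$.
\end{enumerate}
\end{theorem}

Although $U$ belongs to $\Q(\sqrt2)$, it reaches all other real quadratic fields.

\begin{theorem}\label{fieldthm}
The conclusion of Theorem \ref{mainthm}(1) holds for the following cusp forms:
\begin{enumerate}
\item for every real quadratic field $E$, a cusp form $F_\psi$ with $\psi$ a ray class character of $E$;
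\item for every $n\geq2$, infinitely many cusp forms, no two of them twists of each other, whose Galois representations have projective image dihedral of order $2n$.
\end{enumerate}
\end{theorem}

Our last result sharpens the theorem of \cite{KRW} for the ten series themselves. Let $\eta_D:=\left(\frac D\cdot\right)$ and $r_D(m):=\sum_{d\mid m}\eta_D(d)$. Write $[m\equiv b\,(h)]$ for the indicator function of a residue class.

\begin{theorem}\label{tenthm}
Let $g$ be one of the ten series, with $D,\alpha,h,w$ as in Table \ref{tab}. There is an Eisenstein series $F_g$ with $F_g^+=q^\alpha g$, whose coefficients are $A(m/h)=w(m)r_D(|m|)$ for all integers $m\neq0$. It has the following properties.
\begin{enumerate}
\item For every translate $G$ of $F_g$, both $G^+(q)$ and $G^-(q^{-1})$ are linear combinations of the one-fold sums $\sum_{n\geq1}\zeta^nq^{rn}/(1-\xi q^{rn})$, with $\zeta,\xi,r$ as above. If $D=8$, they also lie in $\UU$.
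\item The series defining $q^\alpha g$ converges to $-F_g^-(q)$ for $|q|>1$ if and only if $g$ is one of $f_3,\dots,f_8,L$.
\item For a reduced fraction $a/c$, the limit of $F_g^+$ at $\tau=a/c+iy$ as $y\to0^+$ exists if and only if $c$ satisfies the condition in the last column.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$g$ & $D$ & $\alpha$ & $h$ & $w(m)$ & maximal quantum set\\
\hline\hline
$f_1$ & $8$ & $1/16$ & $16$ & $[m\equiv1\,(16)]$ & $c$ even\\
$f_2$ & $8$ & $-7/16$ & $16$ & $[m\equiv9\,(16)]$ & $c$ even\\
$f_3$ & $8$ & $1/2$ & $2$ & $\eta_{-4}(m)$ & $c$ odd or $8\mid c$\\
$f_4$ & $8$ & $0$ & $1$ & $-(-1)^m$ & $c$ odd or $c\equiv4\pmod 8$\\
$f_5$ & $12$ & $1/4$ & $4$ & $[m\equiv1\,(4)]$ & $c$ even\\
$f_6$ & $12$ & $-1/4$ & $4$ & $-[m\equiv3\,(4)]$ & $c$ even\\
$f_7$ & $12$ & $1/3$ & $3$ & $-(-1)^m[m\equiv1\,(3)]$ & $c$ odd or $3\mid c$\\
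$f_8$ & $12$ & $-1/3$ & $3$ & $(-1)^m[m\equiv2\,(3)]$ & $c$ odd or $3\mid c$\\
$LL$ & $8$ & $0$ & $1$ & $-(-1)^{m(m-1)/2}$ & $4\nmid c$\\
$L$ & $8$ & $0$ & $1$ & $-(-1)^{m(m+1)/2}$ & $4\nmid c$\\
\hline
\end{tabular}
\medskip
\caption{Data for the ten series.}\label{tab}
\end{table}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The strongest statement one could ask for is that \emph{every} $F_\psi^+$ is a linear combination of one-fold sums. We neither prove nor disprove this. Theorem \ref{mainthm} shows that $\UU$ is too small, even for $K$. Indeed, $\eps$ is a cube neither modulo $5$ nor modulo $3-\sqrt2$, so there is a cubic character of conductor $5(3-\sqrt2)$ with $\chi_5(\eps)=\chi_7(\eps)^{-1}\neq\pm1$.
\item The forms in Theorem \ref{fieldthm}(1) are attached to three real quadratic fields at once, one of which is $K$. This phenomenon was observed for $\sigma$ in \cite{ADH,Cohen}; see also \cite{PD}. The role of $U$ resembles that of the universal mock theta functions \cite{GM}.
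\item Up to normalizing factors, Theorem \ref{tenthm} contains the five identities for negative coefficients suggested in \cite{KRW}. Since our $F^+$ has no constant term, the constant $C$ of \cite{KRW} does not appear. The waveform attached to the series of \cite{CFLZ} was identified as an Eisenstein series in \cite{LNR}. For the relation between radial limits, constant terms, and quantum modularity, see \cite{BLR,BN,Zagier}.
\end{enumerate}
\end{remarks}

Section \ref{PrelimSection} collects what we need about theta series and newforms. In Section \ref{ProofsSection} we show that $U$ counts elements of $\OO$ by their trace and norm, and deduce the theorems.

\section{Preliminaries}\label{PrelimSection}

Write $\mu'$ for the conjugate of $\mu\in K$, and set
\[
Q(\mu):=-\mu\mu',\qquad B(\mu,\nu):=-\mu\nu'-\mu'\nu,\qquad t(\mu):=\frac{\log|\mu/\mu'|}{2\log\eps}.
\]
Thus $Q(j+n\sqrt2)=2n^2-j^2$ and $t(\eps\mu)=t(\mu)+1$.

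Let $\widehat\OO:=\prod_p\OO\otimes\Z_p$ and $\widehat K:=\widehat\OO\otimes\Q$. A \emph{test function} on a finite-dimensional $\Q$-vector space is a function supported on one lattice and periodic under another. Test functions on $K$ correspond, by continuity, to locally constant functions of compact support on $\widehat K$. Let $s_p$ be the automorphism of $\widehat K$ which conjugates the component at $p$ and fixes all others. We call a test function $\phi$ \emph{locally symmetric} if $\phi\circ s_p=\phi$ for every $p$, and \emph{invariant} if $\phi(\eps\mu)=\phi(-\mu)=\phi(\mu)$. Its Fourier transform is
\[
\widehat\phi(\nu):=\int_{\widehat K}\phi(\mu)e(B(\mu,\nu))\,d\mu,
\]
where $\widehat\OO$ has volume $8^{-1/2}$ and $e$ is defined on $\widehat\Z\otimes\Q$ through its quotient $\Q/\Z$.

Consider the cone
\[
\mathcal C:=\{j+n\sqrt2\in K: n>0,\ |j|\leq n\}=\{\mu\in K:\mu>0>\mu',\ |t(\mu)|\leq\tfrac12\}.
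\]
For any test function $\phi$, put
\[
\Theta_\phi(q):=\sideset{}{'}\sum_{\mu\in\mathcal C}\phi(\mu)q^{Q(\mu)}.
\]
Here and below, the prime means that terms with $|j|=n$ have weight $1/2$. The next lemma is Maass' construction; see also \cite[Section 3.1]{LR} and \cite{Zwegers}.

\begin{lemma}[Maass \cite{Maass}]\label{lem:Maass}
If $\phi$ is invariant, then
\[
\Phi_\phi(\tau):=y^{\frac12}\Bigg(\frac{\log\eps}2\phi(0)+\sum_{\mu\in K^\times/\pm\eps^\Z}\phi(\mu)K_0(2\pi|Q(\mu)|y)e(Q(\mu)x)\Bigg)
\]
is a Maass waveform with $\Phi_\phi^+=\Theta_\phi$. For $\beta\in\Q$,
\begin{equation}\label{eq:Weil}
\Phi_\phi(\tau+\beta)=\Phi_{e(\beta Q)\phi}(\tau),\qquad \Phi_\phi(-1/\tau)=\Phi_{\widehat\phi}(\tau).
\end{equation}
\end{lemma}

Indeed, unfolding shows that $4\Phi_\phi$ is the integral over $0\leq u\leq2\log\eps$ of Siegel's theta function
\[
y^{\frac12}\sum_{\mu\in K}\phi(\mu)e(Q(\mu)x)\exp\left(-\pi y\left(\mu^2e^u+\mu'^2e^{-u}\right)\right),
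\]
whose transformation laws follow from Poisson summation. Also $\mathcal C$, with its two edges identified, is a fundamental domain for $\pm\eps^\Z$ acting on $\{Q>0\}$.

An even character $\chi$ of conductor $\mathfrak f$ becomes an invariant test function when extended by zero outside $\OO$ and on the elements not prime to $\mathfrak f$. If $\mu>0>\mu'$, then $\lambda\mu$ is a totally positive generator of $(\mu)$. Since $\chi(\lambda)=\pm1$, it follows that
\begin{equation}\label{eq:Fchi}
\Phi_\chi=\Phi_{\chi'}=\chi(\lambda)F_\chi,\qquad F_\chi(-\overline\tau)=\chi(\lambda)F_\chi(\tau).
\end{equation}

For a prime $\ell$, a number $\omega$, and a waveform $F$ of period $1$, define
\[
T_{\ell,\omega}F(\tau):=\ell^{-\frac12}\Bigg(\omega F(\ell\tau)+\sum_{b\bmod\ell}F\left(\frac{\tau+b}\ell\right)\Bigg).
\]
This replaces $A(m)$ by $A(\ell m)+\omega A(m/\ell)$. For $\ell\nmid2N\mathfrak f$ and $\omega=\eta_8(\ell)\chi(\ell)$, the Euler product of $\sum a_\chi(m)m^{-s}$ gives $T_{\ell,\omega}F_\chi=a_\chi(\ell)F_\chi$.

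Parts (2) and (3) of Theorem \ref{mainthm} use the following known results. The first is the equidistribution of prime ideals in $(\R\times(\OO/M\OO)^\times)/\eps^\Z$.

\begin{theorem}[Hecke \cite{Hecke}]\label{thm:Hecke}
Let $M\geq1$, let $u\in(\OO/M\OO)^\times$, and let $I\subset\R$ be a nonempty open interval. Infinitely many primes are of the form $\pi\pi'$ with $\pi\in\OO$ totally positive, $\pi\equiv u\pmod M$, and $t(\pi)\in I$.
\end{theorem}

\begin{theorem}[{\cite{Casselman,JS,LL}}]\label{thm:new}
Normalize cuspidal newforms by $A(1)=1$.
\begin{enumerate}
\item If $F$ is a Maass cusp form, then for some $N\geq1$ the form $F(N\tau)$ is a linear combination of forms $F_i(d\tau)$, with $F_i$ cuspidal newforms and $d$ positive integers.
\item Two distinct cuspidal newforms have different coefficients at infinitely many primes.
\item If a cuspidal newform has $A(\ell)=0$ for all but finitely many primes $\ell$ inert in $K$, then it equals $F_\chi$ for an even ray class character $\chi$ of $K$.
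\end{enumerate}
\end{theorem}

Part (1) is newform theory and (2) is strong multiplicity one. In (3), the automorphic representation equals its twist by $\eta_8$, so by Labesse and Langlands it is induced from a Hecke character of $K$. Weight $0$ and eigenvalue $1/4$ force the two archimedean components of this character to be the same power of the sign character. It is therefore even and of finite order.

\section{Proofs}\label{ProofsSection}

\subsection{Representations by indefinite theta series}

We begin by expanding $U$. The argument is a variant of Andrews' Bailey pair method for Hecke-type series \cite{Andrews}. Two-variable identities of a similar kind for mock theta functions are due to Garvan \cite{Garvan}.

\begin{lemma}\label{lem:U}
For $|q|<1$ and $z\neq0$,
\[
U(z;q)=2\sum_{n\geq1}\sideset{}{'}\sum_{|j|\leq n}(-1)^{n+j}z^jq^{2n^2-j^2}.
\]
\end{lemma}

\begin{proof}
Put $v:=q^2$; in this proof $(a)_k$ means $(a;v)_k$. For a sequence $(a_k)_{k\geq0}$, set $a_{-1}:=0$ and
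\[
\sideset{}{^*}\sum_k(-1)^ka_k:=\frac12\sum_{k\geq0}(-1)^k(a_k-a_{k-1}).
\]
Take $a_k=(zq)_k(q/z)_k/(v;v^2)_k$. Then $(-1)^k(a_k-a_{k+1})$ is the $k$th term of $U$, so $\sum^*(-1)^ka_k=\frac12(1+U)$, locally uniformly in $z$. The $q$-binomial theorem gives
\[
(zq)_k(q/z)_k=\sum_{|j|\leq k}\frac{(v)_{2k}}{(v)_{k-j}(v)_{k+j}}(-z)^jq^{j^2}.
\]
Hence, for $j\geq0$, the coefficient of $z^{\pm j}$ in $\frac12(1+U)$ is $(-1)^jq^{j^2}\gamma_j$, where
\[
\gamma_j:=\sideset{}{^*}\sum_k(-1)^k\frac{(v^2;v^2)_k}{(v)_{k-j}(v)_{k+j}}
\]
and $1/(v)_m=0$ for $m<0$. For $k\geq j$, consecutive fractions in this sum differ by $O(|v|^{k-j})$, uniformly in $j$. So the $\gamma_j$ are bounded. From $1-v^{k+j+1}-v^{2j+1}(1-v^{k-j})=1-v^{2j+1}$ we get, with $k=j+m$,
\begin{equation}\label{eq:rec}
\gamma_j-v^{2j+1}\gamma_{j+1}=(-1)^j(1-v^{2j+1})\frac{(v^2;v^2)_j}{(v)_{2j+1}}\sideset{}{^*}\sum_m(-1)^m\frac{(v^{j+1})_m(-v^{j+1})_m}{(v)_m(v^{2j+2})_m}.
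\end{equation}
The $q$-Gauss sum \cite[(1.5.1)]{GR} states that
\[
\sum_{m\geq0}\frac{(a)_m(b)_m}{(v)_m(abs)_m}s^m=\frac{(as)_\infty(bs)_\infty}{(abs)_\infty(s)_\infty}\qquad(|s|<1).
\]
Take $a=-b=v^{j+1}$ and multiply by $1-s$. The left side becomes a series of consecutive differences, which converges uniformly for $|s|\leq1$. Letting $s\to-1$ shows that the starred sum in \eqref{eq:rec} equals
\[
\frac{(v^{2j+2};v^2)_\infty}{2(v^{2j+2})_\infty(-v)_\infty}.
\]
The right side of \eqref{eq:rec} is therefore $\frac12(-1)^j(1-v^{2j+1})$. Multiplying by $v^{j^2}$ and telescoping, we obtain
\[
v^{j^2}\gamma_j=\frac12(-1)^jv^{j^2}+\sum_{n>j}(-1)^nv^{n^2},
\]
which is the claim.
\end{proof}

Thus $z$ records the trace of $j+n\sqrt2$ and $q$ its norm. Congruence conditions on the trace and norm determine an element up to conjugation at each prime separately. This leads to a description of $\UU$.

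\begin{lemma}\label{lem:span}
The space $\UU$ is spanned by the series $\Theta_\phi(q^r)$, where $r\in\Q_{>0}$ and $\phi$ runs over all locally symmetric test functions. It suffices to take those $\phi$ which are supported on $\OO$ and satisfy $\phi(-\mu')=\phi(\mu)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:U}, $U(\zeta;\xi q)=\Theta_\phi(q)$ for the function on $\OO$ given by
\[
\phi(j+n\sqrt2)=(-1)^{n+j}(\zeta^j+\zeta^{-j})\xi^{2n^2-j^2}.
\]
This function has all the stated properties.

Conversely, let $\phi$ be locally symmetric. Replacing $\phi(\mu)$ by $\phi(\mu/d)$ replaces $q$ by $q^{d^2}$, so we may assume that $\phi$ is supported on $\OO$. The function $\phi_1(j+n\sqrt2):=(-1)^{n+j}\phi(j+n\sqrt2)$ is again locally symmetric. Let it be periodic modulo $k\OO$, and put $M:=2k^2$. Suppose that
\[
j\equiv j_1,\qquad 2n^2-j^2\equiv2n_1^2-j_1^2\pmod M.
\]
Then $k^2\mid(n-n_1)(n+n_1)$, so $n\equiv\pm n_1$ modulo each prime power dividing $k$. Hence $j_1+n_1\sqrt2$ is congruent modulo $k\widehat\OO$ to the image of $j+n\sqrt2$ under a product of some of the $s_p$, and $\phi_1$ takes the same value at both. So $\phi_1$ is a function of the pair $(j,2n^2-j^2)$ modulo $M$. Extend this function to $(\Z/M\Z)^2$ and expand it in characters:
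\[
\phi_1(j+n\sqrt2)=\sum_{a,b\bmod M}c_{a,b}\,e\left(\frac{aj+b(2n^2-j^2)}M\right).
\]
Lemma \ref{lem:U} now gives
\begin{equation}\label{eq:explicit}
\Theta_\phi(q)=\frac12\sum_{a,b\bmod M}c_{a,b}\,U\big(e(a/M);e(b/M)q\big),
\end{equation}
and so $\Theta_\phi(q^r)\in\UU$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}

Let $\MM$ be the span of the waveforms $\Phi_\phi(r\tau)$, where $r\in\Q_{>0}$ and $\phi$ is both invariant and locally symmetric.

\begin{lemma}\label{lem:M}
The space $\MM$ is closed under taking translates, and $G^+\in\UU$ for all $G\in\MM$.
\end{lemma}

\begin{proof}
The second claim follows from Lemmas \ref{lem:Maass} and \ref{lem:span}. The maps $s_p$, $-1$, and multiplication by $\eps$ preserve $Q$, $B$, and the measure on $\widehat K$. So $e(\beta Q)\phi$ and $\widehat\phi$ are invariant and locally symmetric whenever $\phi$ is. By \eqref{eq:Weil}, $\MM$ is stable under $\tau\mapsto\tau+\beta$ and $\tau\mapsto-1/\tau$. Together with the maps $\tau\mapsto r\tau$, these generate the action of $\GL_2^+(\Q)$.
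\end{proof}

The converse statements rest on the coefficients at primes.

\begin{lemma}\label{lem:primes}
Let $\sum_{m\in\Q_{>0}}b(m)q^m\in\UU$.
\begin{enumerate}
\item We have $b(\ell)=0$ for all large primes $\ell$ inert in $K$.
\item If $\chi$ is a ray class character of $K$ and $b(\ell)=a_\chi(\ell)$ for all large primes $\ell$, then $\chi$ satisfies \eqref{eq:adm}.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the series as a finite sum $\sum_r\Theta_{\phi^{(r)}}(q^r)$, with each $\phi^{(r)}$ as in the last sentence of Lemma \ref{lem:span}. If $\ell$ is a large prime and $rQ(\mu)=\ell$ with $\mu\in\OO$, then $r=1/d$ for an integer $d$ prime to $\ell$, and $Q(\mu)=d\ell$. This is impossible if $\ell$ is inert, which proves (1).

For (2), put
\[
\phi_d(\mu):=2\sum_{k\geq1}\phi^{(1/(k^2d))}(k\mu)\qquad(\mu\in\widehat\OO,\ d\geq1).
\]
These functions are locally symmetric, and they vanish for $d$ greater than some $d_1$. Let $\Delta$ be the set of $\delta\in\OO$ with $\delta>0>\delta'$ and $Q(\delta)\leq d_1$ which are divisible by no rational prime. It is a finite union of $\eps^\Z$-orbits, so $t(\Delta)$ is a closed discrete set. Moreover $t$ is injective on $\Delta$, because $t(\delta_1)=t(\delta_2)$ forces $\delta_1/\delta_2\in\Q_{>0}$.

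Let $\ell=\pi\pi'$ be a large prime, with $\pi$ totally positive and $t(\pi)$ outside the discrete set $J:=\{\pm\frac12-t(\delta):\delta\in\Delta\}$. Each $\mu$ contributing to $b(\ell)$ is divisible by exactly one of $\pi$ and $\pi'$, and $\mu\mapsto-\mu'$ interchanges the two cases. In the first case $\mu=k\pi\delta$ for unique $k\geq1$ and $\delta\in\Delta$. Therefore
\[
\chi(\pi)+\chi(\pi')=b(\ell)=\sum_{\substack{\delta\in\Delta\\|t(\pi)+t(\delta)|<1/2}}\phi_{Q(\delta)}(\pi\delta).
\]
Apply Theorem \ref{thm:Hecke} with $M$ a common period of $\chi$, $\chi'$, and the $\phi_d$. We obtain
\begin{equation}\label{eq:window}
\chi(u)+\chi(u')=\sum_{\substack{\delta\in\Delta\\|\theta+t(\delta)|<1/2}}\phi_{Q(\delta)}(u\delta)\qquad\text{for all }u\in\widehat\OO^\times,\ \theta\in\R\setminus J.
\end{equation}
As $\theta$ increases through $\frac12-t(\delta)$, the term $\delta$ leaves the sum, the term $\eps^{-1}\delta$ enters, and nothing else changes. The left side does not depend on $\theta$. Hence, for $d\leq d_1$, the function $\phi_d$ is invariant under multiplication by $\eps$ on the set
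\[
X_d:=\{u\delta:u\in\widehat\OO^\times,\ \delta\in\Delta,\ Q(\delta)=d\}.
\]
Every nonzero ideal of $\OO$ has a generator with $\delta>0>\delta'$. So $X_d$ consists of all generators of those ideals of $\widehat\OO$ which have index $d$ and are divisible by no rational prime. In particular, $X_d$ is stable under each $s_p$. On $X_d$, the function $\phi_d$ is therefore invariant under
\[
\mu\mapsto\eps\,s_p\big(\eps^{-1}s_p(\mu)\big)=u_p\mu,
\]
where $u_p\in\widehat\OO^\times$ has component $\eps^2$ at $p$ and $1$ elsewhere. Thus the right side of \eqref{eq:window} is the same for $u=u_p$ as for $u=1$. This gives $\chi_p(\eps)^2+\chi_p(\eps)^{-2}=2$, that is, $\chi_p(\eps)=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
(1) We first show that $F_\chi\in\MM$. This is clear for trivial $\chi$, so let $\chi$ be nontrivial. For a set $S$ of primes dividing $N\mathfrak f$, put $\chi_S:=\chi\circ\prod_{p\in S}s_p$. This is a primitive character, and $\chi_S$ agrees with $\chi$ on $\Z$. Since $\eps'=\eps^{-1}$, condition \eqref{eq:adm} gives
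\[
\chi_S(\eps)=\chi(\eps)\prod_{p\in S}\chi_p(\eps)^{-2}=1.
\]
So each $\chi_S$ is an even ray class character. The function $\sum_S\chi_S$ is invariant and locally symmetric, whence $\sum_S\Phi_{\chi_S}\in\MM$.

Suppose that $\chi_S\notin\{\chi,\chi'\}$. By linear independence of characters, $\chi_S+\chi_S'\neq\chi+\chi'$ on $\widehat\OO^\times$. Theorem \ref{thm:Hecke} then gives a prime $\ell\nmid2N\mathfrak f$ with $a_{\chi_S}(\ell)\neq a_\chi(\ell)$. Consider the operator
\[
T_{\ell,\eta_8(\ell)\chi(\ell)}-a_{\chi_S}(\ell).
\]
It acts by a scalar on each summand of our sum, by zero on $\Phi_{\chi_S}$, and by a nonzero scalar on $\Phi_\chi=\Phi_{\chi'}$. By Lemma \ref{lem:M}, it maps forms of period $1$ in $\MM$ into $\MM$. Applying one such operator for each of these $S$ leaves a nonzero multiple of $\Phi_\chi$. Hence $F_\chi\in\MM$.

Lemma \ref{lem:M} now gives $G^+\in\UU$ for every translate $G$ of $F_\chi$. By \eqref{eq:Fchi}, $G(-\overline\tau)$ is again a translate of $F_\chi$ up to sign. Its positive part is $G^-(q^{-1})$, which therefore lies in $\UU$.

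(2) This is immediate from Lemma \ref{lem:primes}(2).

(3) Sufficiency follows from (1). Suppose that $F^+\in\UU$. This property is preserved by the substitutions $\tau\mapsto r\tau+\beta$ with $r\in\Q_{>0}$ and $\beta\in\Q$, and so by each $T_{\ell,\omega}$. By Theorem \ref{thm:new}(1), write $F(N\tau)=\sum_iP_i$. Here $P_i$ is a nonzero combination of forms $F_i(d\tau)$, and the $F_i$ are distinct newforms, with coefficients $A_i$ and nebentypus $\omega_i$.

Fix $i$. For $j\neq i$, choose a prime $\ell$ with $A_i(\ell)\neq A_j(\ell)$ which divides none of the levels or integers $d$ involved. The operator $T_{\ell,\omega_j(\ell)}-A_j(\ell)$ sends $P_k$ to
\[
\big(A_k(\ell)-A_j(\ell)\big)P_k(\tau)+\big(\omega_j(\ell)-\omega_k(\ell)\big)\ell^{-\frac12}P_k(\ell\tau).
\]
This is again a combination of forms $F_k(d\tau)$. It is zero for $k=j$ and nonzero for $k=i$. Repeating the step, we reach a nonzero form $P=\sum_dc_dF_i(d\tau)$ with $P^+\in\UU$.

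Let $d_0$ be least with $c_{d_0}\neq0$. At all large primes $\ell$, the coefficient of $q^\ell$ in $P^+(q^{1/d_0})$ is a fixed nonzero multiple of $A_i(\ell)$. By Lemma \ref{lem:primes}(1) and Theorem \ref{thm:new}(3), $F_i=F_\chi$ for an even character $\chi$ of $K$. By Lemma \ref{lem:primes}(2), $\chi$ is admissible.
\end{proof}

\begin{rmk*}
If $N\mathfrak f$ is a prime power, then no Hecke operator is needed and \eqref{eq:explicit} gives the identity directly. For example, let $\chi(j+n\sqrt2)=\left(\frac{j+6n}{17}\right)$, so that $F_\chi$ is a cusp form of level $136$. Let $\Psi(j,m)$ be the sum of $\left(\frac X{17}\right)$ over the roots $X\in\mathbb F_{17}$ of $X^2-2jX-m$, with multiplicity. Define $c_{a,b}$ by
\[
(-1)^{m(m-1)/2}\Psi(j,m)=\sum_{a\bmod17}\ \sum_{b\bmod68}c_{a,b}\,e\left(\frac{aj}{17}+\frac{bm}{68}\right).
\]
Then
\[
-\frac14\sum_{a,b}c_{a,b}\,U\big(e(a/17);e(b/68)q\big)=F_\chi^+=q+q^2+q^4+q^8-q^9+q^{16}-q^{17}-\cdots.
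\]
\end{rmk*}

\subsection{Proof of Theorem \ref{fieldthm}}

\begin{proof}
(1) Let $E\neq K$, and regard the quadratic Dirichlet character $\eta$ of $E$ as a character of $\widehat\Z^\times$. The map $u\mapsto u/u'$ on $\widehat\OO^\times$ has kernel $\widehat\Z^\times$, on which $\eta(uu')=1$. So
\begin{equation}\label{eq:lift}
\chi(u/u'):=\eta(uu')
\end{equation}
defines a continuous character on the compact image $H$ of this map. We have $-1\notin H$, since $u=-u'$ would put the $2$-component of $u$ in $\sqrt2\,\Z_2$. Set $\chi(-1):=1$, and extend $\chi$ from $\pm H$ to a continuous character of $\widehat\OO^\times$. It comes from a primitive character of some $(\OO/\mathfrak f)^\times$.

As $E$ is real and $\eps=-\lambda/\lambda'$, we have $\chi(\eps)=\eta(-1)=1$. So $\chi$ is an even ray class character. In \eqref{eq:lift}, take $u$ equal to $\eps$ at $p$ and to $1$ elsewhere. This gives $\chi_p(\eps)^2=1$, so $\chi$ is admissible.

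By \eqref{eq:lift}, $\chi/\chi'=\eta\circ N$, which is nontrivial because $E\neq K$. Viewing $\chi$ as a Galois character, we see that $\rho:=\operatorname{Ind}_K^\Q\chi$ is irreducible and that
\[
\rho\otimes\eta=\operatorname{Ind}_K^\Q\big(\chi\cdot(\eta\circ N)\big)=\operatorname{Ind}_K^\Q\chi'\cong\rho.
\]
By Clifford theory, $\rho\cong\operatorname{Ind}_E^\Q\psi$ for a ray class character $\psi$ of $E$. Complex conjugation acts in $\rho$ by the scalar $\chi(\lambda)$, so $\psi$ is even and has the same behavior at the real places as $\chi$. The $L$-functions of $\psi$ and $\chi$ both equal that of $\rho$. Hence $F_\psi=F_\chi$ is a cusp form to which Theorem \ref{mainthm}(1) applies. Any of these forms also serves for $E=K$.

(2) Let $p$ be one of the infinitely many primes not dividing $2n$ which split completely in $K\big(e(\frac1{2n}),\eps^{1/n}\big)$, and let $\mathfrak p$ be a prime of $K$ above it. Then $n\mid p-1$, and $-1$ and $\eps$ are $n$th powers modulo $\mathfrak p$. So any character $\chi$ of order $n$ of $(\OO/\mathfrak p)^\times$ is admissible. As $\mathfrak p\neq\mathfrak p'$, the character $\chi/\chi'$ has order $n$. The projective image of $\operatorname{Ind}_K^\Q\chi$ is thus dihedral of order $2n$. The projective representation ramifies exactly at $2$ and $p$, so different primes $p$ give forms which are not twists of each other.
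\end{proof}

\subsection{Proof of Theorem \ref{tenthm}}

The number $r_D(m)$ counts the ideals of norm $m$ in $\Q(\sqrt D)$. Bringmann and Kane \cite[Theorems 1.1--1.8]{BK} proved that
\begin{equation}\label{eq:BK}
q^\alpha g(q)=\sum_{m\geq1}w(m)r_D(m)q^{m/h}
\end{equation}
for $g=f_1,\dots,f_8$. By \cite{Lovejoy} and \cite[Proposition 5.5]{LNR},
\begin{equation}\label{eq:LL}
LL(q)=L(-q)=\sum_{n\geq1}\sum_{-n<j\leq n}(-1)^{n+j+1}q^{2n^2-j^2}.
\end{equation}
Here $j+n\sqrt2$ runs over generators of the nonzero ideals of $\OO$, one for each, and $(-1)^{n+j}=(-1)^{m(m-1)/2}$ for $m=2n^2-j^2$. So \eqref{eq:BK} holds for all ten series.

\begin{proof}[Proof of Theorem \ref{tenthm}]
For a test function $\varphi$ on $\Q^2$, let $Z_\varphi(\tau)$ be the value at $s=1/2$ of the Epstein zeta function $\sum_{(c,d)\neq0}\varphi(c,d)y^s|c\tau+d|^{-2s}$. This is an Eisenstein series of eigenvalue $1/4$, and a linear change of $(c,d)$ shows that each of its translates has the same form. By Poisson summation in $d$, its nonconstant part is
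\begin{equation}\label{eq:Eis}
2y^{\frac12}\sum_{cm\neq0}\widetilde\varphi(c,m)K_0(2\pi|cm|y)e(cmx),
\end{equation}
where the partial Fourier transform $\widetilde\varphi$ is a test function. Let $\mathcal E_D:=\frac14Z_\varphi$ for the function $\varphi(c,d)=\eta_D(c)$ on $\Z^2$. Its coefficients are $r_D(|m|)$, so it is Maass' form for the trivial character of $\Q(\sqrt D)$. Write $w(m)=\sum_\beta\widehat w(\beta)e(\beta m)$, a finite sum over $\beta\in\Q/\Z$, and set
\[
F_g(\tau):=h^{\frac12}\sum_\beta\widehat w(\beta)\,\mathcal E_D(\tau/h+\beta).
\]
This has the stated coefficients, and $F_g^+=q^\alpha g$ by \eqref{eq:BK}.

(1) Rescale $(c,m)$ in \eqref{eq:Eis} so that $\widetilde\varphi$ is supported on $\Z^2$, expand $\widetilde\varphi$ in additive characters, and sum the geometric series in $m$ in $G^\pm$. This gives the first claim. The second is Theorem \ref{mainthm}(1) for the trivial character.

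(2) We must decide whether $q^{-\alpha}g(q^{-1})=-\sum_{m\geq1}w(-m)r_D(m)q^{m/h}$ for $|q|<1$. Inverting $q$ term by term gives
\begin{gather*}
f_3(q^{-1})=qf_3(q),\qquad f_4(q^{-1})=-f_4(q),\qquad L(q^{-1})=-L(-q),\\
f_5(q^{\pm1})=f_6(q^{\mp1}),\qquad f_7(q^{\pm1})=f_8(q^{\mp1}).
\end{gather*}
For these seven series the identity is now read off from \eqref{eq:BK} and Table \ref{tab}. It fails for $f_1$ and $f_2$, since $f_1(q^{-1})=-q+O(q^2)$ and $f_2(q^{-1})=-1+O(q)$, while $r_8(15)=0$ and $r_8(7)=2$. The terms of $LL(q^{-1})$ are unbounded.

(3) For a reduced fraction $a/c$, set
\[
\kappa_D(a/c):=\begin{cases}\eta_D(c)/c&\text{if }\gcd(c,D)=1,\\ \sqrt D\,\eta_D(a)/c&\text{if }D\mid c,\\0&\text{otherwise.}\end{cases}
\]
The Dirichlet series $\sum_{d,k\geq1}\eta_D(d)e(adk/c)(dk)^{-s}$ is a finite combination of products of two Hurwitz zeta functions. The mean of $\eta_D(d)e(adk/c)$ over $k$ is $\eta_D(d)$ if $c\mid d$, and $0$ otherwise. Its mean over $d$ is a Gauss sum, equal to $\eta_D(ak_1)/\sqrt D$ if $D\mid c$ and $k=k_1c/D$ with $k_1\in\Z$, and to $0$ otherwise. The total mean is $0$, so the pole at $s=1$ is at most simple. Summing the two partial means against $1/d$ and $1/k$ gives the residue $R_D\kappa_D(a/c)$, where $R_D:=\sum_{n\geq1}\eta_D(n)/n>0$. Mellin inversion now shows, for $x=a/c$ and $y\to0^+$, that
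\[
F_g^+=\frac{hR_D\,\kappa}{2\pi y}+\text{constant}+o(1),\qquad\kappa:=\sum_\beta\widehat w(\beta)\kappa_D(x/h+\beta).
\]
It remains to decide when $\kappa=0$.

\emph{The series $f_4$, $LL$, and $L$.} For $f_4$ we have $\kappa=-\kappa_8(x+\frac12)$, which vanishes exactly when $c$ is odd or $c\equiv4\pmod8$. For $LL$ and $L$ we have $-2\kappa=(1\mp i)\kappa_8(x+\frac14)+(1\pm i)\kappa_8(x-\frac14)$. As $\kappa_8$ is real, this vanishes exactly when both terms do, that is, when $4\nmid c$.

\emph{The series $f_3$.} Here $2i\kappa=\kappa_8(\frac x2+\frac14)-\kappa_8(\frac x2-\frac14)$. Both terms vanish if $c$ is odd, and exactly one does if $c\equiv2\pmod4$. If $4\mid c$, we get a nonzero multiple of $\eta_8(a+\frac c2)-\eta_8(a-\frac c2)$, which vanishes exactly when $8\mid c$.

\emph{The series $f_1$, $f_2$, $f_5$, and $f_6$.} With $w$ supported on the odd class $m_0\pmod h$, we have
\[
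\pm h\kappa=\sum_{b\bmod h}e\left(-\frac{bm_0}h\right)\kappa_D\left(\frac{a+bc}{hc}\right).
\]
If $c$ is even, the terms $b$ and $b+h/2$ cancel. If $c$ is odd, index the terms by $k\equiv a+bc\pmod h$. For $h=16$, the terms with $k$ odd cancel and those with $k=4,8,12$ vanish. The terms with $k\equiv2\pmod4$ form a Gauss sum equal to $\eta_8(m_0)=1$ times the nonzero term $k=0$. For $h=4$ and $3\nmid c$, only the term $k=0$ is nonzero. For $h=4$ and $3\mid c$, only the terms $k=\pm1$ are nonzero, and they are equal. So $\kappa\neq0$ whenever $c$ is odd.

\emph{The series $f_7$ and $f_8$.} Write $x+\frac32=a_1/c_1$ in lowest terms. With $m_0=1$ or $2$,
\[
\pm3\kappa=\sum_{b\bmod3}e\left(-\frac{bm_0}3\right)\kappa_{12}\left(\frac{a_1+bc_1}{3c_1}\right).
\]
If $3\mid c$, the three values of $\kappa_{12}$ are equal. If $c$ is odd, then $c_1\equiv2\pmod4$ and all three vanish. In both cases $\kappa=0$. Otherwise $3\nmid c_1$, and $c_1$ is odd or divisible by $4$. Then exactly one or exactly two of the values are nonzero, respectively. They are real, and distinct cube roots of unity are linearly independent over $\R$ in pairs, so $\kappa\neq0$.
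\end{proof}

\end{document}
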